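\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[On the Steinness of canonical extensions]
{On the Steinness of canonical extensions of projective manifolds of dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Greb--Wong and H\"oring--Peternell predicts that a canonical extension of a compact K\"ahler manifold is Stein exactly when the tangent bundle is nef. We prove it for projective manifolds of dimension at most three. The main analytic step is an estimate of Ueda type for plurisubharmonic functions of logarithmic growth.
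\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the function theory of twisted cotangent bundles. Let $X$ be a compact K\"ahler manifold. A class $\omega\in H^1(X,\Omega_X)$ defines an affine bundle $Z_X(\omega)\to X$ modelled on $\Omega_X$. When $\omega$ is a K\"ahler class, $Z_X=Z_X(\omega)$ is called a {\it canonical extension} of $X$ \cite{GW}. For an elliptic curve it is Serre's Stein surface, the complement of the section in the ruled surface of \cite[1.7]{DPS}. The following problem was raised in \cite{GW} and stated as a conjecture in \cite{HP}.

\begin{conjecture}\label{conj}
A canonical extension $Z_X$ is Stein if and only if $T_X$ is nef.
\end{conjecture}

Our main result settles this conjecture in low dimension.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of dimension at most three and $\omega$ be any K\"ahler class on $X$. Then $Z_X(\omega)$ is Stein if and only if $T_X$ is nef.
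\end{theorem}

The ``if'' part is known. Greb and Wong proved it under non-negative bisectional curvature (\cite{GW}; see \cite{T} for complete manifolds). M\"uller \cite{Mu} deduced it from a weak form of the Campana--Peternell conjecture, which holds in dimension at most three \cite{CP}.

We prove the ``only if'' part. To our knowledge it was open already for surfaces, where \cite{HP} and \cite{Mu} left undecided the unstable ruled surfaces over an elliptic curve. H\"oring and Peternell also showed that $T_X$ is pseudo-effective if $Z_X$ is Stein, and applied this to non-uniruled manifolds. We reprove what we need of their work (Lemma \ref{psef} and Proposition \ref{minimal}) and claim no novelty for it. Our contribution is the uniruled case. Conjecture \ref{conj} is not settled here in higher dimension or for non-projective manifolds.

There are two main ingredients. The first holds in every dimension, and extends the study of birational contractions in \cite{HP}.

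\begin{theorem}\label{rational}
Assume that a compact K\"ahler manifold $X$ contains a smooth rational curve with normal bundle $\bigoplus\OO(a_i)$, where $\max a_i\leq1$ and $\min a_i<0$. Then no canonical extension of $X$ is Stein.
\end{theorem}

Together with Mori theory, this reduces the uniruled case to projective bundles. The hardest of these are the $\PP^1$-bundles over non-uniruled surfaces, and the second ingredient deals with them.

\begin{theorem}\label{stable}
Let $S$ be a projective surface with $K_S$ nef and $X\to S$ be a $\PP^1$-bundle which is stable for some ample class. Assume that $T_{X/S}$ is not nef, and that the bundle does not split on any finite \'etale cover of $S$. Then $\OO_{\PP(\Omega_X)}(1)$ has no singular Hermitian metric with semi-positive curvature. In particular no canonical extension of $X$ is Stein.
\end{theorem}

Here $\PP(W)$ is the bundle of lines in $W$, and a $\PP^1$-bundle {\it splits} if it has two disjoint sections.

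The idea behind Theorem \ref{stable} is due to Koike \cite{K}. Let $D=\{f=0\}$ be the section of the ruled surface given by a non-split extension of flat line bundles, and $h$ be a semi-positively curved singular metric on $\OO(D)$. Koike observed that $-\log|f|_h^2$ is plurisubharmonic (psh) off $D$ and grows too slowly for Ueda's theorem \cite[Theorem 2]{U}, so that $h$ must have a full pole along $D$. We apply this reasoning to the extension of $\Omega_{X/S}$ by $\Omega_S$. Ueda's theorem is not available there, so we construct a substitute for his barrier function. We also make repeated use of fiberwise maxima, as in \cite[\S4]{K}.

In \S2 we collect facts on psh functions on affine bundles. Theorems \ref{rational} and \ref{stable} are proved in \S3 and \S4. We treat projective bundles in \S5 and prove Theorem \ref{main} in \S6.

\section{Plurisubharmonic functions on affine bundles}
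Let $W$ be a holomorphic vector bundle on a connected compact complex manifold $Y$. A {\it $W$-torsor} is a holomorphic affine bundle modelled on $W$. Every Dolbeault representative of its class equals $\db s$ for some smooth section $s$, and we use such a section to identify the torsor smoothly with $W$.

\begin{lemma}\label{concave}
Let $\mathcal F$ be a non-singular holomorphic foliation of $Y$ by curves. Assume that $W\neq0$ has a Hermitian metric whose curvature is positive definite along $\mathcal F$. Let $\mathcal A$ be a $W$-torsor. Then no continuous function $\rho$, defined outside a compact subset of $\mathcal A$ and psh over every leaf, tends to $+\infty$ at infinity.
\end{lemma}

\begin{proof}
Let $w$ be a local holomorphic section of $\mathcal A$ over a leaf, viewed as a smooth section of $W$. Then $b=\db w=-\db s$ is bounded together with its derivatives. At a given point with $|w|=r$, we can choose the first two holomorphic derivatives of $w$ so that $\partial|w|^2=\partial^2|w|^2=0$ and $|\nabla^{1,0}w|\leq|b|$. The Laplacian of $|w|^2$ is then at most $C(1+r)-cr^2$, with uniform $c>0$. So there is $r_0$ such that every point with $|w|\geq r_0$ is the center of a holomorphic disc over a leaf on which $|w|$ has a strict maximum.

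Enlarge $r_0$ so that $\rho$ is defined for $|w|\geq r_0$, and suppose $\rho\to+\infty$. For large $R$, the maximum of $\rho$ on $\{r_0\leq|w|\leq R\}$ is not attained on $\{|w|=r_0\}$. Take a maximum point with $|w|$ minimal. Then $\rho$ is constant on a small disc as above, which contradicts minimality.
\end{proof}

We call a psh function $u\not\equiv-\infty$ on $W$ {\it homogeneous} if $u(tw)=u(w)+\log|t|$. Such functions correspond to singular Hermitian metrics on $\OO_{\PP(W)}(1)$ with semi-positive curvature. They satisfy $u\leq\log|w|+C$.

\begin{lemma}[cf. \cite{HP}]\label{psef}
If $W\neq0$ and some $W$-torsor has a continuous psh exhaustion $\rho$, then $W$ carries a homogeneous psh function.
\end{lemma}

\begin{proof}
Let $r_k$ be the minimum of $|w|$ on $\{\rho\geq k\}$, so that $r_k\to\infty$. A subsequence of the sets $r_k^{-1}\{\rho\geq k\}$ converges locally in the Hausdorff sense to a closed set $\Sigma\subset W$. This set meets $\{|w|=1\}$ and avoids $\{|w|<1\}$. Over a coordinate ball of $Y$, the rescaled holomorphic charts of the torsor converge to a holomorphic chart of $W$. The boundary distance functions of the pseudoconvex sets $r_k^{-1}\{\rho<k\}$ therefore converge to that of $W\setminus\Sigma$, which is thus pseudoconvex over the ball. By Hartogs' theorem, $u(w)=-\log\inf\{|t|: tw\in\Sigma\}$ is psh, and it is homogeneous.
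\end{proof}

Now fix a K\"ahler form $g$ on $Y$. The {\it mean curvature} $K$ of a Hermitian bundle is the $g$-trace of its curvature $\Theta$. In a unitary frame we put $\Delta=\frac12\sum_j(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)$.

\begin{lemma}\label{max}
Let $u$ be a homogeneous psh function on a Hermitian bundle $W$ with $K\geq0$.

$(1)$ The function $m(y)=\max\{u(w): w\in W_y,\ |w|=1\}$ is constant.

$(2)$ If $W=W_+\oplus U$ as a Hermitian holomorphic bundle and $K>0$ on $W_+$, then $U\neq0$ and $u$ is pulled back from $U$.
\end{lemma}

\begin{proof}
Let a smooth function $\psi\geq m$ touch $m$ at $y$, and let $w$ realize $m(y)$. Take a local holomorphic section $\sigma$ with $\sigma(y)=w$ and $\nabla\sigma(y)=0$. Then $\psi+\log|\sigma|$ touches the psh function $u\circ\sigma$ from above, so $\Delta\psi(y)\geq\frac12\langle Kw,w\rangle\geq0$. Thus the upper semi-continuous function $m$ is subharmonic, hence constant. Taking $\psi=m$ gives $Kw=0$.

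For (2), multiply the metric of $W_+$ by $\varepsilon>0$. The maximizing vectors lie in $U$, so $m$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $u(w)\leq m+\log|w_U|$, and Liouville's theorem applies.
\end{proof}

\begin{lemma}\label{bochner}
Let $U$ be a Hermitian holomorphic bundle with $K=0$. Let $\mathcal N\subset U\setminus0$ be a closed holomorphic bundle of smooth cones which is preserved by parallel transport. Assume that the holonomy group is transitive on $\PP(\mathcal N_y)$. If $\mathcal N$ carries a homogeneous psh function $u$, then $\langle\Theta w,w\rangle=0$ for all $w\in\mathcal N$.
\end{lemma}

\begin{proof}
On $\PP(\mathcal N)$ put $f=u-\log|w|$ and $\theta=dd^c\log|w|$, so that $\theta+dd^cf\geq0$. We have $\theta=\theta_v+\theta_h$, where the vertical part $\theta_v$ is positive on the fibers and the horizontal part $\theta_h$ is a non-zero multiple of $\langle\Theta w,w\rangle/|w|^2$. Let $n=\dim Y$ and let $r$ be the fiber dimension. Since $\theta_h\wedge g^{n-1}=0$, the closed form $\Xi=\theta^r\wedge g^{n-1}=\theta_v^r\wedge g^{n-1}$ is positive and $\theta\wedge\Xi=0$. So $dd^cf\wedge\Xi$ is a positive measure of mass zero. That is, the horizontal Laplacian of $f$ vanishes.

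Expand $f\in L^2$ in eigenfunctions of the Laplacian of the fibers. Each component is a section of a finite rank bundle on $Y$ and is killed by the connection Laplacian, hence is parallel. By transitivity $f$ is constant. Then $\theta_h$ is semi-positive and trace-free, so it vanishes.
\end{proof}

Steinness of $Z_X$ passes to finite \'etale covers of $X$, and nefness of $T_X$ can be tested on such covers. We also need the following remark.

\begin{lemma}\label{fixed}
Let $R$ be a component of the fixed locus of a holomorphic involution of $X$ preserving the class $\omega$. If $Z_X(\omega)$ is Stein, so is $Z_R(\omega|_R)$.
\end{lemma}

\begin{proof}
The involution splits $\Omega_X|_R$ as $\Omega_R\oplus N_R^*$. The component of $\omega$ in $H^1(R,N_R^*)$ is both invariant and anti-invariant, hence zero. So $Z_R$ is a closed submanifold of $Z_X$.
\end{proof}

\begin{lemma}\label{decomp}
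Let $Y$ be projective with $\dim Y\leq3$ and $K_Y$ nef. Each ample class contains a K\"ahler form $g$ for which there is a parallel splitting $\Omega_Y=W_+\oplus U$ such that $U$ is Ricci-flat and $W_+$ has a Hermitian metric with $K>0$. Moreover, either $U=0$, or $U$ has restricted holonomy $SU(k)$ with $k=\operatorname{rk}U\geq2$, or a finite \'etale cover of $Y$ has a non-zero abelian variety as a factor.
\end{lemma}

\begin{proof}
By abundance in dimension at most three and Yau's theorem, we can take $g$ with $\mathrm{Ric}\leq0$. By the Chern--Weil formula, saturated subsheaves of $T_Y$ have degree at most zero, and those of degree zero are parallel Ricci-flat subbundles. Let $U^*$ be the largest one. All non-zero torsion-free quotients of $W_+=U^\perp$ then have positive degree. By \cite{LZZ} this is equivalent to the existence of a metric with $K>0$.

If $U\neq0$ has no flat summand, its restricted holonomy is $SU(2)$ or $SU(3)$ by Berger's classification. Otherwise we use the theorem of \cite{PT}: if the tangent bundle of a non-uniruled projective manifold has a non-zero subbundle with $c_1=c_2=0$, then a finite \'etale cover has a non-zero abelian factor.
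\end{proof}

\begin{proposition}[cf. \cite{HP}]\label{minimal}
Let $X$ be projective with $\dim X\leq3$ and $K_X$ nef. If a canonical extension of $X$ is Stein, then $X$ is a finite \'etale quotient of an abelian variety.
\end{proposition}

\begin{proof}
Pass to a finite \'etale cover $A\times Y$, with $A$ abelian of maximal dimension. Completing squares, we represent $\omega$ by
\begin{equation}\label{square}
\textstyle\sum_j i\phi_j\wedge\overline{\phi}_j+\kappa_Y,\qquad\phi_j=dz_j+\theta_j.
\end{equation}
Here the $z_j$ are linear coordinates on $A$, the $\theta_j$ are holomorphic $1$-forms on $Y$, and $\kappa_Y$ is a closed $(1,1)$-form on $Y$. So $Z_X$ is the fiber product of the pull-back of $Z_Y(\kappa_Y)$ with a $\bigoplus\OO\phi_j$-torsor. The latter has a smooth section $s$ which is holomorphic along the leaves of $\{\phi_j=0\text{ for all }j\}$.

Let $\rho$ be a smooth psh exhaustion of $Z_X$. For $\eta\in Z_Y(\kappa_Y)$ over $y$, put $\widehat\rho(\eta)=\max_{a\in A}\rho(s(a,y),\eta)$. The leaves are locally graphs of holomorphic maps from $Y$ to $A$, so $\widehat\rho$ is a continuous psh exhaustion. If $\dim Y>0$, Lemma \ref{psef} gives a homogeneous psh function on $\Omega_Y$. Lemmas \ref{max} and \ref{bochner} exclude the first two alternatives of Lemma \ref{decomp}, and the maximality of $A$ excludes the third.
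\end{proof}

\section{Rational curves and Proof of Theorem \ref{rational}}
We shall construct a pseudoconcave surface at infinity in $Z_X$.

\begin{lemma}\label{extend}
Let $f\colon\PP^1\to V$ be a holomorphic map to a complex manifold and $L=\OO(d)$ with $d>0$. Assume $H^1(f^*T_V\otimes L)=0$, and let $\sigma\in H^0(f^*T_V\otimes L)$. Then $f$ extends holomorphically to a neighborhood of the zero section of $L^{-1}$, with derivative $\sigma$ in the fiber direction.
\end{lemma}

\begin{proof}
Write $f^*T_V=\bigoplus\OO(b_i)$, so that $b_i+d\geq-1$. Over neighborhoods of $\{|z|\leq1\}$ and $\{|z|\geq1\}$ the graph of $f$ is Stein, and so it has fiber-preserving holomorphic tubular neighborhoods. We can choose their fiber coordinates $y_0,y_1$ so that, near $|z|=1$,
\[
y_1=\operatorname{diag}(z^{-b_i})\,y_0+G(z,y_0),\qquad G=O(|y_0|^2).
\]
The fiber coordinates of $L^{-1}$ are $w$ and $z^dw$. Let $\mathcal B$ be the Banach algebra of series $\sum_{j\geq1,\,k\in\mathbb Z}c_{jk}w^jz^k$ with $\sum|c_{jk}|<\infty$. We solve the displayed equation with entries in $\mathcal B$, requiring $k\geq0$ in $y_0$ and $k\leq jd$ in $y_1$.

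Every pair $(j,k)$ satisfies $k\geq-b_i$ or $k\leq jd$. Hence the linear part of the equation has a bounded right inverse which preserves $j$. The section $\sigma$ gives an element of its kernel with $j=1$, while $G$ contributes only terms with $j\geq2$. For small $\varepsilon$, the implicit function theorem gives a solution whose part with $j=1$ is $\varepsilon\sigma$. The two resulting maps are continuous up to $|z|=1$ and agree there, so they glue holomorphically. It remains to rescale $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $C$ be the given curve and $d=-\min a_i$. Then $\Omega_X|_C=\OO(-2)\oplus\bigoplus\OO(-a_i)$, so $h^1(\Omega_X|_C)=1$. Compactify $Z_X$ to a projective bundle $V$ by adding the divisor $D=\PP(\Omega_X)$, whose normal bundle is $\OO_D(1)$. A summand $L=\OO(d)$ of $\Omega_X|_C$ defines $f\colon C\to D$ with $f^*\OO_D(-1)=L$.

The bundle $f^*\Omega_{D/X}=L\otimes(\Omega_X|_C/L)^*$ is nef, so $h^1(f^*\Omega_D)\leq1$. Let $\mathcal T$ be the quotient by $\C^*$ of the tangent bundle of $T^*X\setminus0$. The extension
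\[
0\to f^*\Omega_D\to f^*\mathcal T^*\to\OO_C\to0
\]
is given by the Atiyah class of $\OO_D(-1)$. Its image in $H^1(K_C)$ is non-zero since $d\neq0$. Hence $H^1(f^*\mathcal T^*)=0$. The symplectic form of $T^*X$ has weight one, so it gives $\mathcal T^*\cong\mathcal T\otimes\OO_D(-1)$. As $T_D$ is a quotient of $\mathcal T$, we get $H^1(f^*T_D\otimes L)=0$.

Now consider
\[
0\to f^*T_D\otimes L\to f^*T_V\otimes L\to\OO_C\to0.
\]
We see that $H^1(f^*T_V\otimes L)=0$ and that $1$ lifts to a section $\sigma$. Lemma \ref{extend} gives an extension of $f$ transverse to $D$, which maps a punctured neighborhood of the zero section of $L^{-1}$ into $Z_X$. By inversion, this neighborhood is the complement of a compact set in $L$, and the image of a point tends to $D$ as the point tends to infinity in $L$. The pull-back of a psh exhaustion of $Z_X$ would contradict Lemma \ref{concave}.
\end{proof}

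\section{An estimate of Ueda type and Proof of Theorem \ref{stable}}\label{sec:ueda}
Let $S$ be a projective surface with $K_S$ nef. By Lemma \ref{decomp} and \eqref{square}, after a finite \'etale cover we are in one of the following cases. In each of them, every ample class contains a K\"ahler form $g$ with $\Omega_S=W_+\oplus U$, where $K>0$ on $W_+$ and $K=0$ on $U$.
\begin{description}
\item[(a)] $U=0$.
\item[(b)] $S$ is abelian, or $S=A\times B$ with $A$ elliptic and $B$ of genus at least two. The metric $g$ is flat, or of the form \eqref{square} with $\kappa_B$ of constant curvature. The bundle $U\neq0$ is spanned by parallel forms.
\item[(c)] $S$ is a K3 surface, $g$ is Ricci-flat and $U=\Omega_S$.
\end{description}
In (b) and (c) the metric of $\Omega_S$ is the one induced by $g$.

Let $\pi\colon X\to S$ be a $\PP^1$-bundle, with adjoint bundle $\g$. It is {\it stable} if $T_{X/S}$ has positive degree along every rational section. In that case it has a compatible $SO(3)$-connection whose curvature $F\in A^{1,1}(\g)$ has zero $g$-trace \cite{RS}. Let $\mathcal N\subset\g^*$ be the bundle of non-zero nilpotent elements. Its total space is $\Omega_{X/S}\setminus0$. The connection identifies $T^*X\setminus\pi^*\Omega_S$ smoothly with the set of pairs $(\xi,q)\in\Omega_S\times_S\mathcal N$. A local section $(\xi,q)$ over $S$ is holomorphic exactly when
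\[
\db q=0,\qquad \db\xi=\beta(q),
\]
where $\beta(q)$ is, up to sign, $\langle q,F\rangle$ regarded as an $\Omega_S$-valued $(0,1)$-form. We put
\[
Q(\xi,q)=\sum_j|\langle\xi_U,\beta_{\bar j}(q)\rangle|^2.
\]
This is a section of a finite rank bundle with a metric connection. So we can write $Q=Q_0+\Delta\varphi$, where $Q_0$ is parallel and $\varphi$ is a smooth section of the same bundle.

\begin{lemma}\label{nondeg}
If the connection has holonomy $SO(3)$, there is $c_1>0$ such that $Q_0(\xi,q)\geq c_1|\xi_U|^2|q|^2$ for all $q\in\mathcal N$.
\end{lemma}

\begin{proof}
The value $Q_0(\xi,q)$ is the average of $Q\geq0$ over the closure of the set of parallel transports of $(\xi_U,q)$. If the lemma fails, there are therefore a non-zero $v\in U^*\subset T_S$ and $q\in\mathcal N$ such that $\langle q',\iota_{v'}F\rangle=0$ for all parallel transports $(v',q')$ of $(v,q)$. We show that then $F=0$, which is absurd.

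In case (b), $v$ is parallel and the $q'$ span $\g^*$. So $\iota_vF=0$. Since $F$ is real and trace-free and $\dim S=2$, we get $F=0$.

In case (c), the joint holonomy algebra is either $\mathfrak{su}(2)\oplus\mathfrak{so}(3)$ or the graph of an isomorphism between the factors. In the first case the $v'\otimes q'$ span $T_S\otimes\g^*$, so $F=0$. In the second, $\g^*\cong S^2T_S$ and $F$ is the Riemann tensor. The symmetrization of $v\otimes q$ is non-zero, so the span of the $v'\otimes q'$ contains the summand $S^3T_S$ of $T_S\otimes S^2T_S=S^3T_S\oplus T_S$. After lowering an index by the parallel holomorphic $2$-form, the Riemann tensor is symmetric in its three holomorphic indices. Hence it vanishes.
\end{proof}

The next lemma plays the role of \cite[Theorem 2]{U} in Koike's argument.

\begin{lemma}\label{ueda}
If the connection has holonomy $SO(3)$, every homogeneous psh function $u$ on $\Omega_X$ satisfies $u(\xi,q)\leq\log|q|+C$. In particular $u$ does not depend on $\xi$.
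\end{lemma}

\begin{proof}
Fix a large constant $\tau>0$ and put $a=1/(1+\tau)$, $N=|\xi|^2$ and
\[
\chi=N^a+a\tau N^{a-2}\varphi(\xi,q).
\]
On $\{|q|=1\}$ we have $\chi=N^a+O(N^{a-1})$. Consider a point with $|q|=1$ and $N\geq1$, and write $b_j=\beta_{\bar j}(q)$. Choose a local holomorphic section $(\xi,q)$ through it such that, at this point,
\[
\nabla q=0,\qquad\nabla_j\xi=\tau\langle\xi,b_j\rangle\,\xi/N.
\]
We claim that $\Delta\chi<0$ at this point along this section, provided $N\geq N_0$ for a uniform $N_0$.

As $F$ is trace-free, $\Delta q=0$ at the point. In cases (b) and (c) the Bianchi identity gives $\sum_j\nabla_jb_j=0$ there. In case (a) this sum is bounded and $\xi$ equals its $W_+$-component $\xi_+$. Put $I=\sum_j|\langle\xi,b_j\rangle|^2/N$. In all cases,
\begin{align*}
\Delta N&=\sum_j\bigl(|\nabla_j\xi|^2+|b_j|^2+2\operatorname{Re}\langle\nabla_jb_j,\xi\rangle\bigr)-\langle K\xi,\xi\rangle\\
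&\leq\tau^2I+C_0-c|\xi_+|^2,
\end{align*}
with $C_0,c>0$ independent of $\tau$. Also $\partial_jN=(1+\tau)\langle\xi,b_j\rangle$. Since $\tau^2-(1-a)(1+\tau)^2=-\tau$, we obtain
\[
\frac{\Delta N^a}{aN^{a-1}}\leq C_0-c|\xi_+|^2-\tau I.
\]
Put $\delta=(1+|\xi_+|)N^{-1/2}$. In the following the implied constants may depend on $\tau$. We have $I=Q/N+O(\delta)$. Moreover $\nabla\xi$ and $\Delta\xi_U$ are bounded, $\nabla N=O(N^{1/2})$ and $\Delta N=O(1+|\xi_+|^2)$. As $\varphi$ is quadratic in $\xi_U$, the Leibniz rule gives
\[
\frac{\Delta\bigl(N^{a-2}\varphi(\xi,q)\bigr)}{N^{a-1}}=\frac{Q-Q_0}{N}+O(\delta).
\]
Adding these and using Lemma \ref{nondeg}, we find
\[
\frac{\Delta\chi}{aN^{a-1}}\leq C_0-c|\xi_+|^2-\tau c_1\Bigl(1-\frac{|\xi_+|^2}{N}\Bigr)+O(\delta).
\]
Choose $\tau$ with $\tau c_1\geq C_0+2$. The right-hand side is then at most $-1$ for large $N$, which proves the claim.

On $\{|q|=1,\ N\geq N_0\}$ we have $u\leq\frac12\log N+C$. So for $\varepsilon>0$ the function $u-\varepsilon\chi$ attains a finite maximum $m$ on this set. Suppose it does so at a point with $N>N_0$. By homogeneity,
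\[
u\leq m+\log|q|+\varepsilon\chi\bigl(\xi/|q|,\,q/|q|\bigr)
\]
near that point, with equality at it. Along our section $d|q|=0$ and $\Delta|q|=0$ at the point, so the right-hand side has Laplacian $\varepsilon\Delta\chi<0$. This is impossible, since $u$ is psh. Thus the maximum is attained on $\{N=N_0\}$. Letting $\varepsilon\to0$, we see that $u$ is bounded above on $\{|q|=1\}$. The last assertion follows from Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
On a finite \'etale cover the bundle is polystable and does not split, so it is still stable. We may therefore assume (a), (b) or (c). If the holonomy algebra were zero, $T_{X/S}$ would be nef. If it were $\mathfrak{so}(2)$, the bundle would split on an \'etale cover of degree at most two. So the holonomy is $SO(3)$.

By Lemma \ref{ueda}, a homogeneous psh function on $\Omega_X$ descends to $\mathcal N$. Identify $\g^*$ with $\g$. Lemma \ref{bochner} shows that $F$ is orthogonal to $[q,\overline q]$ for all $q\in\mathcal N$. These brackets span $\g$, so $F=0$, a contradiction. The assertion on $Z_X$ follows from Lemma \ref{psef}.
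\end{proof}

\section{Projective bundles which have a Stein canonical extension}
We use the theorem of Matsushima and Morimoto \cite{MM}: the total space of a holomorphic principal bundle with connected reductive group is Stein if and only if its base is Stein.

Let $P\to S$ be a principal $G$-bundle over a projective manifold, with $G$ connected semisimple, and let $X=P/R$ with $R$ parabolic. By the Leray--Hirsch theorem, a K\"ahler class on $X$ has the form $\omega=\pi^*\alpha+c_\lambda$. Here $c_\lambda$ is the characteristic class of $P\to X$ attached to a character $\lambda$ of $\operatorname{Lie}R$. Extend $\lambda$ by zero on the opposite nilradical, and let $O$ be its coadjoint orbit. Choose a smooth connection of type $(1,0)$ on $P$, and let $F$ be the $(1,1)$-part of its curvature. For $q\in O$, let $Y_q\to P$ be the torsor, modelled on the pull-back of $\Omega_S$, defined by the form $\alpha+\langle q,F\rangle$.

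\begin{lemma}\label{reduction}
Assume that $Z_X(\omega)$ is Stein.

$(1)$ $Y_q$ is Stein for every $q\in O$.

$(2)$ Suppose the connection comes from a holomorphic reduction $P'$ of $P$ to a connected reductive subgroup, and that $F|_{P'}$ takes values in the center of its Lie algebra. Then $Z_S(\alpha+\langle q,F\rangle)$ is Stein for every $q\in O$.
\end{lemma}

\begin{proof}
Let $\mu$ be the moment map on the cotangent bundle of $P$ twisted by $\alpha$. Pairing $q$ with the connection form gives a smooth section of $\mu^{-1}(q)\to P$, which shows that $\mu^{-1}(q)=Y_q$. In the same way,
\[
Z_X(\omega)=\mu^{-1}\bigl(\lambda+(\operatorname{Lie}R)^\perp\bigr)/R.
\]
Since $\omega$ is K\"ahler on the fibers, $\lambda$ is non-zero on the coroots of the nilradical. Hence the unipotent radical of $R$ acts simply transitively on $\lambda+(\operatorname{Lie}R)^\perp$. So $Y_\lambda$ is a principal bundle over $Z_X$ under a Levi subgroup, and it is Stein. The action of $G$ gives $Y_q\cong Y_\lambda$, which proves (1). In (2), the closed submanifold $Y_q|_{P'}$ is a principal bundle over $Z_S(\alpha+\langle q,F\rangle)$ with connected reductive group.
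\end{proof}

When the fiber is $\PP^r$, the orbit $O$ consists of a fixed non-zero multiple of the trace-free parts of the rank one projectors. The diagonal entries of such a projector are arbitrary numbers with sum $1$. So if the fiber is a product of projective spaces, then
\begin{equation}\label{onto}
\{\langle q,D\rangle: q\in O\}=\C\quad\text{for every non-zero diagonal }D\in\operatorname{Lie}G.
\end{equation}

\begin{proposition}\label{curve}
Let $X=\PP(E_1)\times_C\dots\times_C\PP(E_k)$, where $C$ is a smooth projective curve. If a canonical extension of $X$ is Stein, then $T_X$ is nef.
\end{proposition}

\begin{proof}
Decompose each $E_i$ into indecomposable bundles. The Atiyah class of an indecomposable bundle is scalar, and proportional to its slope \cite{A}. So Lemma \ref{reduction} (2) applies with $F=D\eta$, where $\eta$ generates $H^{1,1}(C)$ and $D$ is the diagonal element given by the slopes. If $D\neq0$, then $Z_C(0)=T^*C$ is Stein by \eqref{onto}, which is absurd. So the summands of each $E_i$ have the same slope, and $Z_C(\alpha)$ is Stein. By Lemma \ref{concave}, $C$ has genus at most one. Then each $E_i$ is semistable, so $T_{X/C}$ and $T_X$ are nef.
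\end{proof}

\begin{proposition}\label{surface}
Let $\pi\colon X\to S$ be a $\PP^1$-bundle over a projective surface with $K_S$ nef. If a canonical extension of $X$ is Stein, then $T_X$ is nef.
\end{proposition}

\begin{proof}
Write $\omega=\pi^*\alpha+t\,c_1(T_{X/S})$ with $t>0$. Since $\pi_*\omega^2=4t\alpha$, the class $\alpha$ is K\"ahler. We may assume that $S$ is as in (a), (b) or (c) of \S\ref{sec:ueda}. We first treat some bundles $X=\PP(E)$ given by an extension
\begin{equation}\label{ext}
0\to M\to E\to\OO_S\to0.
\end{equation}

{\it Step 1: the proposition holds if the bundle is unitary flat, or is given by \eqref{ext} with $M\equiv0$.} In both cases $T_{X/S}$ is nef and $P$ has a holomorphic connection. In the second case this is because harmonic forms with values in a unitary flat line bundle are closed. By Lemma \ref{reduction} (2), $Z_S(\alpha)$ is Stein. So $T_S$ is nef by Proposition \ref{minimal}, and then $T_X$ is nef.

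{\it Step 2: the following situation does not occur.} The bundle is given by \eqref{ext}, the class $\alpha$ contains a metric $g$ as in (b) with a non-zero parallel holomorphic vector field $v$, and $M$ has a metric with $\iota_v(i\Theta_M)=m\,\iota_vg$ for a constant $m>0$.

Indeed, $g$ and $M$ are then locally products, the first factor being the flat line tangent to $v$. The Dolbeault Laplacian of $M$ is the sum of two semi-positive partial Laplacians, which preserve the induced splitting of forms. By the Bochner--Kodaira formula, the first is strictly positive on $(0,1)$-forms along the first factor. So the harmonic representative $e$ of the class of \eqref{ext} satisfies $e(\overline v)=0$.

Write $E=M\oplus\OO_S$ smoothly, with $\db_E=\db+e$, and use the connection whose $(1,0)$-part is diagonal. The diagonal frames form a closed subset $M\setminus0\subset P$, which is embedded holomorphically over each leaf of $v$. On it $\iota_{\overline v}F=\operatorname{diag}(\iota_{\overline v}\Theta_M,0)$. By \eqref{onto} there is $q\in O$ with $\iota_{\overline v}(g+\langle q,F\rangle)=0$ on $M\setminus0$. The smooth section of $Y_q$ thus gives a proper map $M\setminus0\to Y_q$ which is holomorphic over the leaves. This contradicts Lemmas \ref{reduction} (1) and \ref{concave}.

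{\it Step 3: the proposition holds if the bundle splits on a finite \'etale cover.} We may assume $E=M\oplus\OO_S$. Apply Lemma \ref{fixed} to $\operatorname{diag}(1,-1)$. By Proposition \ref{minimal} we may then assume that $S$ is abelian. If $M\equiv0$ we use Step 1. Otherwise the constant curvature form of $M$ or of $M^{-1}$ has a positive eigenvalue with respect to the flat metric in $\alpha$, which Step 2 excludes.

{\it Step 4: reduction to \eqref{ext}.} Suppose that the bundle is stable for some ample class. According as its holonomy algebra is zero, $\mathfrak{so}(2)$ or $\mathfrak{so}(3)$, we conclude by Step 1, Step 3 or the proof of Theorem \ref{stable}. So assume that it is never stable. A destabilizing rational section $S_0$ gives $X=\PP(E)$ and
\[
0\to M\to E\to I_\Gamma\to0,
\]
where $\Gamma$ is finite and $M\cdot H\geq0$ for an ample class $H$. After perturbing $H$, either $M\cdot H>0$ or $M\equiv0$. By Step 1 we may assume that $\Gamma\neq\emptyset$ if $M\equiv0$. We claim that $S$ is as in (b) and that $\Gamma=\emptyset$.

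By Lemma \ref{psef}, the pull-back of $\Omega_X$ to a resolution of $S_0$ carries a homogeneous psh function $u$. Over $S\setminus\Gamma$ this bundle is $\Omega_S\oplus M$, the second summand being the conormal bundle. Near $z\in\Gamma$, the map $M\to E$ is a pair of functions $f=(f_1,f_2)$, and $S_0$ is the graph of $w=[f_1:f_2]$. In the spherical metric $|dw|\leq C/|f|$. A local generator of $M$ has vertical component of size $|f|^2$ in $\Omega_X$, hence norm $O(|f|)$. Therefore
\begin{equation}\label{near}
u(y;\xi,\zeta)\leq\log\bigl(|\xi|+|f(y)||\zeta|\bigr)+C\qquad(\xi\in\Omega_S,\ \zeta\in M)
\end{equation}
for $y$ near $z$. In particular $u$ extends to $\Omega_S\oplus M$ over all of $S$.

The function $u$ is independent of $\zeta$. If $M\cdot H>0$, this follows from Lemma \ref{max} (2). If $M\equiv0$, apply Lemma \ref{max} (1) to the metric $|\xi|^2+\varepsilon|\zeta|^2$. Letting $y\to z$ in \eqref{near} bounds the constant maximum independently of $\varepsilon$, and Liouville's theorem applies. Lemmas \ref{max} and \ref{bochner} now exclude (a) and (c). In case (b) we get $u=u_0(\xi_U)$, where $u_0$ is a homogeneous psh function on the fiber $U_0$ of the trivial bundle $U$.

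Suppose $z\in\Gamma$. Let $U_1\subsetneq U_0$ be the largest complex subspace under which $u_0$ is translation invariant. Since $u$ is bounded above on bounded subsets of $\Omega_X$, the function $u_0$ is bounded above on the covectors $\xi+p\circ dw(y)$, where $y\neq z$ is near $z$, $|\xi|\leq1$, and $p$ is a covector on $\PP^1$ with $|p|\leq1$. If the $p\circ dw(y)$ were unbounded in $U_0/U_1$, with limit direction $\ell$, then $u_0$ would be bounded above on the sum of a ball and $\C\ell$. It would then be invariant under $\C\ell$, contrary to the choice of $U_1$.

So $dw(v)$ is bounded near $z$ for a non-zero parallel vector field $v$ annihilating $U_1$. Take two sequences tending to $z$ on which $w$ has two different general values, and move them by the flow of $v$ for a small time $\varepsilon$. The values of $w$ change by $O(\varepsilon)$. But the new sequences converge to one point at which $w$ is continuous. This contradiction shows that $\Gamma=\emptyset$.

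{\it Step 5: conclusion.} We now have \eqref{ext} with $M\cdot H>0$. Step 2 excludes that $S$ is abelian, so $S=A\times B$. By Step 3 the extension does not split, because $T_X$ is not nef.

We claim that $M$ is pseudo-effective. If not, there are ample divisors $H_0,H_1$ with $M\cdot H_0=0>M\cdot H_1$. The degrees of rank one subsheaves of $E$ are bounded above. So for $k\gg0$, a line bundle $L\to E$ destabilizing for $kH_0+H_1$ satisfies $L\cdot H_0=0$ and $2L\cdot H_1\geq M\cdot H_1$. It cannot map into $M$. Hence it maps isomorphically to $\OO_S$, and the extension splits, a contradiction.

As $A\times B$ contains no negative curve, $M$ is nef. Write the class $\omega|_{S_0}=\alpha-t\,c_1(M)$ as $\gamma+\kappa_B$, with $\gamma=i\phi\wedge\overline\phi$ as in \eqref{square}. If $M\cdot\gamma=0$, then $c_1(M)$ is a positive multiple of $\gamma$ by the Hodge index theorem. This is excluded by Step 2, with $v$ tangent to $A$.

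So $M\cdot\gamma>0$. Then both $M$ and the pull-back of $K_B$ have metrics whose curvature is positive along the leaves of $\{\phi=0\}$. The Stein manifold $Z_X|_{S_0}$ is the fiber product of a $(K_B\oplus M)$-torsor with an $\OO\phi$-torsor, and the latter has a smooth section which is holomorphic along these leaves. Restricting a psh exhaustion to this section contradicts Lemma \ref{concave}.
\end{proof}

\section{Proof of Theorem \ref{main}}
The ``if'' part follows from \cite{Mu} and \cite{CP}. Assume that $Z_X$ is Stein. By Proposition \ref{minimal} we may suppose that $K_X$ is not nef and $\dim X\geq2$. Call a curve as in Theorem \ref{rational} {\it forbidden}. Then $X$ contains no forbidden curve.

If $X$ is a surface, it has no $(-1)$-curve. So it is $\PP^2$ or a $\PP^1$-bundle over a curve, and Proposition \ref{curve} applies. Let now $\dim X=3$. We go through Mori's classification of extremal contractions \cite{Mo}.

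{\it Birational contractions.} The exceptional divisor is a ruled surface, a plane, a smooth quadric or a quadric cone. In the smooth cases, a ruling or a line has normal bundle $\OO\oplus\OO(-1)$, $\OO(1)\oplus\OO(-1)$ or $\OO(1)\oplus\OO(-2)$. For a ruling of the cone, the normal bundle has degree $-1$. It maps to the normal bundle $\OO(-1)$ of the divisor with a simple zero at the vertex, so it is $\OO(1)\oplus\OO(-2)$. All these curves are forbidden.

{\it Contractions to a curve.} A $(-1)$-curve in a smooth fiber is forbidden. So is a ruling of a fiber which is a quadric cone, its normal bundle being $\OO(1)\oplus\OO(-1)$. Hence $X$ is a $\PP^2$-bundle or a $\PP^1\times\PP^1$-bundle. Proposition \ref{curve} applies after an \'etale cover of degree at most two.

{\it Contractions to a surface $S$.} A component of a general singular conic has normal bundle $\OO\oplus\OO(-1)$. So $X\to S$ is a $\PP^1$-bundle. Let $\ell\subset S$ be a smooth rational curve with $\ell^2\leq1$, and let the Hirzebruch surface $\mathbb F_n$ be its preimage. The normal bundle in $X$ of a minimal section is an extension of $\OO(\ell^2)$ by $\OO(-n)$. As this section is not forbidden, $0\leq n\leq\ell^2$. In particular $S$ is minimal.

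If $K_S$ is nef, we use Proposition \ref{surface}. If $S$ is ruled over a curve, then $n=0$ on all rulings. So $X$ is a $\PP^1\times\PP^1$-bundle over that curve, a case treated above. If $S=\PP^2$, then $n\leq1$ on all lines, so the bundle is uniform. By \cite{V}, $X$ is $\PP^1\times\PP^2$, the flag variety, or the blow-up of $\PP^3$ at a point. The first two are homogeneous, and the last contains a forbidden curve.

{\it Fano threefolds of Picard number one.} We may assume that the index is $1$ or $2$, since $\PP^3$ and the quadric are homogeneous. We use the classification in \cite{IP}. If the ample generator is not very ample, then $X$ is a sextic double solid, a double quadric, a quartic double solid or a double Veronese cone. The covering involution then fixes a K3 surface or a surface with ample canonical bundle. This contradicts Lemma \ref{fixed} and Proposition \ref{minimal}.

Otherwise $X$ contains lines, and the summands of their normal bundles have degree at most $1$. In index $1$ these bundles have degree $-1$, so every line is forbidden. In index $2$ every line must have trivial normal bundle. The universal family of lines is then \'etale over the simply connected manifold $X$. So $X$ is a $\PP^1$-bundle over a surface, which contradicts the assumption on the Picard number. \qed

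\end{document}
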